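\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Pp}{\mathcal{P}_\bot}
\newcommand{\Ga}{\varGamma}
\newcommand{\Gs}{\varGamma_0}
\newcommand{\Gp}{\varGamma_\perp}
\newcommand{\Rem}{\mathscr{R}}
\newcommand{\LL}[1]{\mathrm{L}^{#1}}
\newcommand{\Cc}{\mathrm{C}^\infty_0}
\newcommand{\Ds}{\mathrm{D}^{1,2}_{0,\sigma}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
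\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the spatial asymptotics of time-periodic
Navier--Stokes flow with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter's expansions at spatial infinity for weak time-periodic Navier--Stokes
flows with drift in $\R^3$ are derived directly from the bounds on the Oseen
fundamental solutions. The proof uses that the wake weight is equivalent to the
square of a subadditive function whose sublevel sets grow like four-dimensional
balls. The original estimate for the gradient of the steady-state remainder is
shown to be false by a logarithmic factor. It is corrected, as is its
consequence for the full remainder. All other estimates are obtained as
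originally stated.
\end{abstract}

\section{Introduction}

Let $\per>0$, $\T\coloneqq\R/\per\Z$ and $\lambda\neq0$. This note concerns the
far field of a $\per$-periodic viscous flow with velocity $u$ and pressure
$\mathfrak p$, driven by a smooth, compactly supported force $f$:
\begin{equation}\label{sys:NS}
\left\{\begin{aligned}
\partial_tu-\Delta u-\lambda\partial_1u+u\cdot\nabla u+\nabla\mathfrak p&=f
&&\text{in }\T\times\R^3,\\
\Div u&=0&&\text{in }\T\times\R^3,\\
\lim_{|x|\to\infty}u(t,x)&=0&&\text{for }t\in\T.
\end{aligned}\right.
\end{equation}
Neither $f$ nor $u$ is assumed to be small.

For steady flows, the work of \textsc{Finn} \cite{Finn}, \textsc{Babenko}
\cite{Babenko} and \textsc{Galdi} \cite{Galdi} identifies the Oseen fundamental
solution $\Gs$ as the leading term of $u$. Decay of periodic flows was
considered by \textsc{Galdi} and \textsc{Sohr} \cite{GS}, and \textsc{Galdi} and
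\textsc{Kyed} \cite{GK} proved
\begin{equation}\label{eq:GK}
u(t,x)=\Gs(x)\int_\T\int_{\R^3}f+O\big(|x|^{-3/2+\varepsilon}\big).
\end{equation}
\textsc{Eiter} \cite[Theorem 4.3]{Eiter} refined this to separate expansions of
the time mean of $u$, of its oscillatory part, and of their gradients, with
anisotropic remainders. His proof starts from \eqref{eq:GK} and from the
regularity theory of \cite{GK}. It then raises the decay rates in a sequence of
bootstraps, which use the anisotropic convolution estimates of \textsc{Farwig}
\cite{FarwigH,Farwig} and of \textsc{Kra\v cmar}, \textsc{Novotn\'y} and
\textsc{Pokorn\'y} \cite{KNP}. The extension to exterior domains by
\textsc{Eiter} and \textsc{Silvestre} \cite{ES} relies on the same convolution
estimates and on the regularity results of \cite{EiterReg}.

The proof given here needs neither \eqref{eq:GK}, nor those convolution
estimates, nor maximal regularity, nor any earlier result on the nonlinear
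problem. Apart from textbook analysis, its only input is the size of the
fundamental solutions. The main observation is that the weight
$|x|(1+|\lambda x|+\lambda x_1)$ is equivalent at infinity to $\rho(x)^2$, where
\[
\rho(x+y)\le\rho(x)+\rho(y),\qquad |\{\rho<R\}|\le2\pi R^4 .
\]
If convolutions are cut along the level sets of $\rho$ instead of spheres, the
wake needs no separate treatment. A single cut shows that
$M_j(R)\coloneqq\sup_{\rho\ge R}|\nabla^ju|$ satisfies
\[
M_j(3R)\le CR^{-2-j}+o(1)\,M_j(R)\qquad(j=0,1).
\]
This yields the final decay rates of $u$ and $\nabla u$ at once, without any
preliminary rate. The same cut gives the remainder estimates, and with $1+|x|$
in place of $\rho$ it handles the oscillatory part.

In one respect our Theorem \ref{thm:main} differs from
\cite[Theorem 4.3]{Eiter}, and it has to. The bound claimed there for the
gradient of the steady-state remainder, and hence of the full remainder, is
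false: it lacks a logarithm upstream. We prove it with the factor $\log|x|$, and
Proposition \ref{prop:sharp} shows that this factor is needed even for small
steady flows. The hypotheses and all other conclusions are unchanged.

Some ingredients are borrowed. The representation formulas are those of
\cite{GK,Eiter}, and the linear term is expanded as in \cite[Lemma 3.4]{Eiter}.
In Lemma \ref{lem:bounded}, the absorption of a small tail of the Dirichlet
integral follows an idea of \textsc{Galdi} \cite[Section X.6]{Galdi}, and the
repeated use of Young's inequality follows \textsc{Serrin} \cite{Serrin}. Lemma
\ref{lem:iter} is a standard iteration. The exponent $4$ reflects the classical
parabolic scaling of the wake. Higher-order terms of steady flows were studied
in \cite{BV,Sazonov}, and no novelty is claimed for the occurrence of a
logarithm as such.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:fund} introduces
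$\rho$ and contains the linear estimates. The results on \eqref{sys:NS} are
stated and proved in Section \ref{sec:main}.

\section{Notation}\label{sec:notation}

We give $\T$ total measure $1$ and put $G\coloneqq\T\times\R^3$. The norm
$\norm{\cdot}_q$ and the convolution $\ast$ refer to $G$, while $\ast_\T$ is the
convolution in time. Functions on $\R^3$ are regarded as time-independent
functions on $G$, which changes neither their norms nor their convolutions. The
\emph{steady-state} and \emph{purely periodic} parts of $g$ are
$\Ps g\coloneqq\int_\T g(t,\cdot)\dd t$ and $\Pp g\coloneqq g-\Ps g$.

We write $\jb x\coloneqq1+|x|$ and $s(x)\coloneqq|x|+x_1$. The ball of radius
$R$ about $0$ is $\ball_R$, its complement is $\ball^R$, and $\ind_A$ is the
indicator function of $A$. The operators $\nabla$, $\Div$, $\curl$ act in space,
and $\nabla^0g\coloneqq g$. Repeated indices are summed. For matrix fields $K$
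and $H$ we set $(\Div H)_\ell\coloneqq\partial_kH_{\ell k}$ and
$(\nabla K\ast H)_i\coloneqq\partial_kK_{i\ell}\ast H_{\ell k}$. For a vector
field $g$, the matrix $\nabla K\ast g$ has the columns $\partial_kK\ast g$.

The space $\Ds(\R^3)$ is the completion of the solenoidal fields in
$\Cc(\R^3)^3$ under $\norm{\nabla\cdot}_2$. It consists of all solenoidal
$v\in\LL6(\R^3)^3$ with $\nabla v\in\LL2$. Constants $C$ may depend on
$\lambda$, $\per$, $f$ and $u$, but never on $t$, $x$ or $R$.

\section{The time-periodic fundamental solution}\label{sec:fund}

Let $L\coloneqq\partial_t-\Delta-\lambda\partial_1$. Define
$\Ga\coloneqq\Gs+\Gp$ by
\begin{align}
\Gs(x)&\coloneqq\frac1{4\pi|\lambda|}\big[I\Delta-\nabla\otimes\nabla\big]
\int_0^{s(\lambda x)/2}\frac{1-\e^{-\sigma}}\sigma\dd\sigma,\label{eq:G0}\\
\Gp&\coloneqq\mathscr F_G^{-1}\bigg[
\frac{\ind_{\{k\neq0\}}}{|\xi|^2+i(\frac{2\pi}\per k-\lambda\xi_1)}
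\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\bigg],
\end{align}
where $\mathscr F_G$ is the Fourier transform on $G$ and
$(k,\xi)\in\Z\times\R^3$. Since $\Ps\Gp=0$, we have $\Ps(\Ga\ast g)=\Gs\ast\Ps g$
and $\Pp(\Ga\ast g)=\Gp\ast g=\Gp\ast\Pp g$, and likewise for $\nabla\Ga$. We
quote the following linear facts.

\begin{thm}\label{thm:kernel}
For $g\in\Cc(G)^3$ the field $U=\Ga\ast g$ is solenoidal, and $LU-g$ is a
gradient. For every $j\in\mathbb N_0$ there is $C>0$ such that
\begin{align*}
|\nabla^j\Gs(x)|&\le C|x|^{-1-j}&&(0<|x|\le1),\\
|\nabla^j\Gs(x)|&\le C\big[|x|(1+s(\lambda x))\big]^{-1-j/2}&&(|x|\ge\tfrac12),\\
\norm{\nabla^j\Gp(\cdot,x)}_{\LL4(\T)}&\le C|x|^{-3-j}&&(|x|\ge\tfrac12).
\end{align*}
Moreover, $\Gp\in\LL{3/2}(G)$, and $\nabla\Gp\in\LL q(G)$ for $1\le q<5/4$.
\end{thm}

\begin{proof}
For $\Gs$ see \cite[Section VII.3]{Galdi} and \cite[Lemma 3.2]{FarwigH}. The
rest is contained in \cite[Theorem 1.1]{EK}.
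\end{proof}

The axis of the wake is the half-line
$\Lambda\coloneqq\{-\sigma\lambda\e_1\mid\sigma\ge0\}$. We set
\[
\rho(x)\coloneqq\max\big\{\jb x^{1/2},\ \dist(x,\Lambda)\big\}.
\]

\begin{lem}\label{lem:rho}
The function $\rho$ is subadditive and $1$-Lipschitz, it satisfies
$\jb x^{1/2}\le\rho(x)\le\jb x$, and
\begin{equation}\label{eq:equiv}
C^{-1}\rho(x)^2\le|x|\big(1+s(\lambda x)\big)\le C\rho(x)^2\qquad(|x|\ge\tfrac12).
\end{equation}
Furthermore, $|\{\rho<R\}|\le2\pi R^4$, and for $R\ge2$ and $b>4$ we have
\begin{equation}\label{eq:int}
\int_{\rho<R}\rho^{-3}\le CR,\qquad
\int_{\rho<R}\rho^{-4}\le C\log R,\qquad
\int_{\rho\ge R}\rho^{-b}\le C(b)R^{4-b}.
\end{equation}
\end{lem}

\begin{proof}
Since $\Lambda+\Lambda=\Lambda$, the function $d\coloneqq\dist(\cdot,\Lambda)$ is
subadditive. It is $1$-Lipschitz with $d(x)\le|x|$. Also $\jb\cdot^{1/2}$ is
subadditive and $1$-Lipschitz, and both properties pass to the maximum. For
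\eqref{eq:equiv} we may assume $\lambda>0$. If $x_1\ge0$, then $d(x)=|x|$, and
otherwise $d(x)^2=s(x)(|x|-x_1)$. In both cases
$\frac12|x|s(x)\le d(x)^2\le2|x|s(x)$, which gives \eqref{eq:equiv}. Finally,
$\{\rho<R\}$ lies in the cylinder $\{|x_1|<R^2,\ x_2^2+x_3^2<R^2\}$. This is the
volume bound, and summation over the sets $\{2^n\le\rho<2^{n+1}\}$ yields
\eqref{eq:int}.
\end{proof}

Consequently, $\nabla\Gs\in\LL{7/5}(\R^3)$, and $\Gs$ lies in the weak Lebesgue
space $\LL{2,\infty}(\R^3)$. The weak Young inequality \cite[Section 4.3]{LL}
therefore gives
\begin{equation}\label{eq:weakYoung}
\norm{\Gs\ast g}_p\le C(p)\norm g_q,\qquad 2<p<\infty,\quad
\tfrac1q=\tfrac1p+\tfrac12 .
\end{equation}
The next two lemmas record what we need about convolution with $\nabla\Ga$.

\begin{lem}\label{lem:gain}
Let $q_0>1$ and $g\in\LL q(G)$ for all $q\in(1,q_0]$. Then
$\nabla\Ga\ast g\in\LL p(G)$ for all $p\in[2,\infty]$ with
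$\frac1p>\frac1{q_0}-\frac15$. If $q_0>5$, then $\nabla\Ga\ast g$ is continuous.
\end{lem}

\begin{proof}
A kernel in $\LL{1/(1-\theta)}$ maps $\LL q$ to $\LL p$ if
$\frac1q=\frac1p+\theta$, and to continuous functions if $p=\infty$. Take
$\theta=\frac27$ for $\nabla\Gs$, and $\theta$ slightly below $\frac15$ for
$\nabla\Gp$. In both cases $q\in(1,q_0]$.
\end{proof}

\begin{lem}\label{lem:tail}
For $R\ge2$ the following estimates hold on $G$:
\begin{equation}\label{eq:tail}
|\nabla\Ga|\ast\big(\ind_{\{\rho\ge R\}}\rho^{-2}\big)\le CR^{-1},
\qquad\quad
|\nabla\Gp|\ast\rho^{-1}\le C\rho^{-1}.
\end{equation}
\end{lem}

\begin{proof}
In the first convolution, the points $y$ with $\rho(x-y)<R$ contribute at most
$R^{-2}\norm{\ind_{\{\rho<R\}}\nabla\Ga}_1\le CR^{-1}$ by \eqref{eq:int}. For the
other points use $\rho(x-y)^{-3}\rho(y)^{-2}\le\rho(x-y)^{-5}+\rho(y)^{-5}$ and
\eqref{eq:int}. In the second convolution, $|x-y|\le\rho(x)/2$ implies
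$\rho(y)\ge\rho(x)/2$, and $\nabla\Gp\in\LL1(G)$. The other points contribute at
most $C\int_{|z|>\rho(x)/2}|z|^{-4}\dd z\le C\rho(x)^{-1}$.
\end{proof}

In the rest of this section, $(K,m,a)$ is either of the triples
\[
(\Ga,\rho,2),\qquad(\Gp,\jb\cdot,3).
\]
In both cases $m$ is subadditive and $1$-Lipschitz with bounded sublevel sets,
$m(x)\ge2$ implies $|x|\ge1$, and
\begin{equation}\label{eq:K}
\norm{\nabla^jK(\cdot,x)}_{\LL4(\T)}\le Cm(x)^{-a-j}\qquad(|x|\ge1,\ j=0,1,2).
\end{equation}

\begin{lem}\label{lem:linear}
Let $f\in\Cc(G)^3$ and $j\in\{0,1\}$. Then $|\nabla^jK\ast f|\le Cm^{-a-j}$ on
$G$, and
\[
\Big|\nabla^jK\ast f(\cdot,x)-\nabla^jK(\cdot,x)\ast_\T\int_{\R^3}f(\cdot,y)\dd y\Big|
\le Cm(x)^{-a-1-j}\qquad(|x|\ge1).
\]
\end{lem}

\begin{proof}
Let $\supp f\subset\T\times\ball_{R_0}$ with $R_0\ge2$. If $m(x)\ge2R_0$, then
$m(x-y)\ge m(x)/2\ge2$ for $y\in\ball_{R_0}$, and both claims follow from
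\eqref{eq:K} and the mean value theorem. The remaining $x$ form a bounded set,
and $K\ast f$ is smooth.
\end{proof}

The decay of the nonlinear term will be read off from the following splitting.

\begin{lem}\label{lem:split}
Let $H$ be a matrix field with $H,\nabla H\in\LL{7/2}(G)\cap\LL\infty(G)$, and
put $H_0\coloneqq H$ and $H_1\coloneqq\Div H$. If $R\ge2$, $m(x)\ge3R$ and
$j\in\{0,1\}$, then
\[
|\nabla K\ast H_j|(t,x)\le
\frac C{R^{a+1+j}}\int_{m<2R}\norm{H(\cdot,y)}_{\LL{4/3}(\T)}\dd y
+C\,|\nabla K|\ast\big(\ind_{\{m\ge R\}}|H_j|\big)(t,x).
\]
\end{lem}

\begin{proof}
Let $\chi\coloneqq\min\{1,\max\{0,2-m/R\}\}$. Then $\chi=1$ on $\{m\le R\}$,
$\chi=0$ on $\{m\ge2R\}$, and $|\nabla\chi|\le1/R$. The contribution of
$(1-\chi)H_j$ is bounded by the last term. For $y\in\supp\chi$, subadditivity
gives $m(x-y)\ge m(x)-m(y)\ge R$, so that
\[
\big\lVert\nabla_y^j\big[\chi(y)\nabla K(\cdot,x-y)\big]\big\rVert_{\LL4(\T)}
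\le CR^{-a-1-j}
\]
by \eqref{eq:K}. H\"older's inequality in time, preceded by an integration by
parts if $j=1$, now bounds the contribution of $\chi H_j$ by the first term.
\end{proof}

\section{Main results}\label{sec:main}

The class of solutions is that of \cite{GK,Eiter}.

\begin{defn}
A \emph{weak solution} to \eqref{sys:NS} is a field $u\in\LL2(\T;\Ds(\R^3))$ with
$\Pp u\in\LL\infty(\T;\LL2(\R^3))^3$ such that every solenoidal
$\varphi\in\Cc(G)^3$ satisfies
\[
\int_G\big[-u\cdot\partial_t\varphi+\nabla u:\nabla\varphi
-\lambda\partial_1u\cdot\varphi+(u\cdot\nabla u)\cdot\varphi\big]
=\int_Gf\cdot\varphi .
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\lambda\neq0$ and $f\in\Cc(G)^3$. Let $u$ be a weak solution to
\eqref{sys:NS} with $\Pp u\in\LL r(G)^3$ for some $r\in(5,\infty)$. Define
$\Rem_0$ and $\Rem_\perp$ by
\begin{align*}
\Ps u(x)&=\Gs(x)\int_{\R^3}\Ps f(y)\dd y+\Rem_0(x),\\
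\Pp u(\cdot,x)&=\Gp(\cdot,x)\ast_\T\int_{\R^3}\Pp f(\cdot,y)\dd y+\Rem_\perp(\cdot,x).
\end{align*}
Then, for all $t\in\T$ and $|x|\ge4$,
\begin{align}
|\Rem_0(x)|&\le C\big[|x|(1+s(\lambda x))\big]^{-3/2}\log|x|,\label{est:R0}\\
|\nabla\Rem_0(x)|&\le C\big[|x|(1+s(\lambda x))\big]^{-2}\log|x|,\label{est:dR0}\\
|\Rem_\perp(t,x)|&\le C|x|^{-4},\label{est:Rp}\\
|\nabla\Rem_\perp(t,x)|&\le C|x|^{-9/2}(1+s(\lambda x))^{-1/2}.\label{est:dRp}
\end{align}
The full remainder $\Rem\coloneqq u-\Gs\int_Gf$ also satisfies \eqref{est:R0} and
\eqref{est:dR0}, uniformly in $t$.
\end{thm}

\begin{rem}
This is \cite[Theorem 4.3]{Eiter}, except that the estimates of $\nabla\Rem_0$
and $\nabla\Rem$ are stated there with
\[
\max\Big\{1,\log\frac{|x|}{1+s(\lambda x)}\Big\}\quad\text{in place of}\quad\log|x|.
\]
The two factors are equivalent in every region $1+s(\lambda x)\le|x|^\theta$
with $\theta<1$, in particular in the wake. On the upstream axis the version in
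\cite{Eiter} asserts $\nabla\Rem_0=O(|x|^{-4})$, which the next proposition
refutes. The error lies in \cite[Lemma 3.5]{Eiter} with $A=B=2$: at
$x=\tau\e_1$, the ball $\ball_{\tau/2}$ alone contributes a term of order
$\tau^{-4}\log\tau$ to the integral estimated there.
\end{rem}

\begin{prop}\label{prop:sharp}
Let $\lambda>0$. There exist $f$ and $u$ as in Theorem \ref{thm:main} with
$\int_Gf=\beta\e_1$, $\beta\neq0$. Every such pair satisfies
\begin{equation}\label{eq:sharp}
\e_1\cdot\Rem_0(\tau\e_1)=\frac{\beta^2}{16\pi^2\lambda^2}\,\frac{\log\tau}{\tau^3}
+O\Big(\frac{\sqrt{\log\tau}}{\tau^3}\Big)\qquad(\tau\to\infty),
\end{equation}
and $\nabla\Rem_0(\tau\e_1)=\Ps\nabla\Rem(\tau\e_1)$ is not $o(\tau^{-4}\log\tau)$.
\end{prop}

This proposition is proved last and plays no role in the proof of Theorem
\ref{thm:main}. That proof passes through the decay estimates of
\cite[Theorem 4.5]{Eiter}, which take the following form.

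\begin{thm}\label{thm:decay}
In the situation of Theorem \ref{thm:main}, for $j\in\{0,1\}$ and $(t,x)\in G$,
\[
|\nabla^ju(t,x)|\le C\rho(x)^{-2-j},\qquad
|\nabla^j\Pp u(t,x)|\le C\jb x^{-3-j}.
\]
\end{thm}

From now on $u$ is as in Theorem \ref{thm:main}, and we write
$v\coloneqq\Ps u$ and $w\coloneqq\Pp u$. We first turn \eqref{sys:NS} into an
integral equation. This needs no additional regularity.

\begin{prop}\label{prop:rep}
We have
\begin{align}
\nabla^ju&=\nabla^j\Ga\ast(f-u\cdot\nabla u)\qquad(j=0,1),\label{eq:rep1}\\
u&=\Ga\ast f-\nabla\Ga\ast(u\otimes u).\label{eq:rep2}
\end{align}
\end{prop}

\begin{proof}
By Sobolev's inequality, $g\coloneqq f-u\cdot\nabla u\in\LL1(\T;\LL{3/2})$ and
$u\otimes u\in\LL1(\T;\LL3)$. By \eqref{eq:weakYoung} and Young's inequality,
convolution with $\Ga$ is continuous from the first of these spaces to
$\LL1(\T;\LL3+\LL6)$. Convolution with $\nabla\Ga\in\LL{7/5}(\R^3)+\LL1(G)$ is
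continuous from both spaces to $\LL1_{\mathrm{loc}}(G)$. Approximating $u$ in
$\LL2(\T;\Ds)$ by solenoidal test fields, we thus see that
$U\coloneqq\Ga\ast g$ satisfies
\[
\Div U=0,\quad\curl LU=\curl g,\quad\nabla U=\nabla\Ga\ast g,\quad
U=\Ga\ast f-\nabla\Ga\ast(u\otimes u).
\]
The weak formulation gives $\curl Lu=\curl g$. Hence $L(u-U)$ is free of curl
and divergence, so that $\Delta L(u-U)=0$. The symbol of $\Delta L$ vanishes
only for $\xi=0$. Each Fourier coefficient of $u-U$ with respect to time is
therefore a polynomial in $x$. It lies in $\LL3+\LL6$, so it vanishes, and
$u=U$.
\end{proof}

\begin{lem}\label{lem:bounded}
The fields $u$ and $\nabla u$ are bounded and continuous, and $u\in\LL p(G)$ for
all $p>2$.
\end{lem}

\begin{proof}
Fix $p\in(2,6]$ and let
$Sz\coloneqq\Gs\ast(\ind_{\ball^R}\,z\cdot\nabla v)$. By \eqref{eq:weakYoung},
the norms of $S$ on $\LL p(\R^3)$ and on $\LL6(\R^3)$ are at most
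$C(p)\norm{\nabla v}_{\LL2(\ball^R)}$. Choose $R$ so that this is less than $1$.
The time mean of \eqref{eq:rep1} reads
\[
v+Sv=h\coloneqq\Gs\ast\big[\Ps f-\Ps(w\cdot\nabla w)-\ind_{\ball_R}\,v\cdot\nabla v\big].
\]
The bracket lies in $\LL1\cap\LL{3/2}$ because $w\in\LL2(\T;\LL2\cap\LL6)$,
$v\in\LL6$ and $\nabla v,\nabla w\in\LL2$. Hence $h\in\LL p\cap\LL6$ by
\eqref{eq:weakYoung}. The Neumann series $\sum_n(-S)^nh$ converges to $v$ in
$\LL6$, and it also converges in $\LL p$. Thus $v\in\LL p$.

As $w\in\LL2\cap\LL r$, we may assume $r\le6$, and we obtain $u\in\LL p(G)$ for
$2<p\le r$. Suppose this is known for $2<p\le p_0$ with some $p_0\ge r$. Since
$|\Ga\ast f|\le C\rho^{-2}$, formula \eqref{eq:rep2} and Lemma \ref{lem:gain}
extend it to all $p\in(2,\infty]$ with $\frac1p>\frac2{p_0}-\frac15$. This
threshold lies below $\frac1{p_0}$ by at least $\frac15-\frac1r>0$, so finitely
many steps reach $p=\infty$.

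Finally, if $\nabla u\in\LL2\cap\LL p$, then $u\cdot\nabla u\in\LL q$ for
$1<q\le p$. So \eqref{eq:rep1} and Lemma \ref{lem:gain} lead from $p=2$ to
$p=3$, $6$ and $\infty$. The same lemma gives the continuity of $u$ and
$\nabla u$.
\end{proof}

\begin{lem}\label{lem:iter}
Let $b>0$, and let $M\colon[2,\infty)\to[0,\infty)$ be bounded. If
$M(3R)\le CR^{-b}+o(1)M(R)$ as $R\to\infty$, then $R^bM(R)$ is bounded.
\end{lem}

\begin{proof}
The function $\phi(R)\coloneqq R^bM(R)$ satisfies
$\phi(3R)\le3^bC+\frac12\phi(R)$ for all $R$ beyond some $R_1\ge2$. By
induction, $\phi\le\max\{2\cdot3^bC,\ \sup_{[2,3R_1]}\phi\}$.
\end{proof}

Both theorems now follow from Lemma \ref{lem:split}, applied once for each
triple to the nonlinear term $N\coloneqq\Ga\ast f-u$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For $R\ge2$ and $j\in\{0,1\}$ let
$M_j(R)\coloneqq\sup_{\T\times\{\rho\ge R\}}|\nabla^ju|$ and
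\[
A(R)\coloneqq\int_{\rho<2R}\norm{u(\cdot,y)}^2_{\LL{8/3}(\T)}\dd y,\qquad
\varepsilon(R)\coloneqq\sup_G\,|\nabla\Ga|\ast\big(\ind_{\{\rho\ge R\}}|u|\big).
\]
By Proposition \ref{prop:rep} we have $\nabla^jN=\nabla\Ga\ast H_j$ for
$H=u\otimes u$, and $|H_j|\le|u||\nabla^ju|$. Lemma \ref{lem:split} applies by
Lemma \ref{lem:bounded} and gives
\begin{equation}\label{eq:N}
|\nabla^jN(t,x)|\le CR^{-3-j}A(R)+C\varepsilon(R)M_j(R)
\qquad\text{if }\rho(x)\ge3R.
\end{equation}
H\"older's inequality and Lemma \ref{lem:bounded} show
$A(R)\le|\{\rho<2R\}|^{1/4}\norm u_{8/3}^2\le CR$ and
\[
\varepsilon(R)\le\norm{\nabla\Gs}_{7/5}\norm{\ind_{\{\rho\ge R\}}u}_{7/2}
+\norm{\nabla\Gp}_{6/5}\norm{\ind_{\{\rho\ge R\}}u}_6\to0\qquad(R\to\infty).
\]
Adding the bound for $\Ga\ast f$ from Lemma \ref{lem:linear}, we obtain
$M_j(3R)\le CR^{-2-j}+o(1)M_j(R)$. By Lemma \ref{lem:iter},
$M_j(R)\le CR^{-2-j}$. This is the first estimate. It also holds for $v$ and
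$w$.

Now let $H\coloneqq u\otimes u-v\otimes v$. Convolution with $\nabla\Gp$
annihilates time-independent functions, so $\nabla^j\Pp N=\nabla\Gp\ast H_j$. By
the first estimate and $\rho^{-2}\le\jb\cdot^{-1}$,
\begin{align*}
|H|&=|u\otimes w+w\otimes v|\le C\jb\cdot^{-1}|w|,\\
|\Div H|&=|u\cdot\nabla w+w\cdot\nabla v|
\le C\jb\cdot^{-1}\big(|\nabla w|+\rho^{-1}|w|\big).
\end{align*}
Set $W_j(R)\coloneqq\sup_{\T\times\{\jb\cdot\ge R\}}|\nabla^jw|$ and
$B(R)\coloneqq\int_{\jb y<2R}\norm{H(\cdot,y)}_{\LL{4/3}(\T)}\dd y$. For
$\jb x\ge3R$, Lemma \ref{lem:split}, $\nabla\Gp\in\LL1(G)$ and \eqref{eq:tail}
yield
\begin{align}
|\Pp N(t,x)|&\le CR^{-4}B(R)+CR^{-1}W_0(R),\label{eq:Np}\\
|\nabla\Pp N(t,x)|&\le CR^{-5}B(R)+CR^{-1}\big(W_1(R)+\rho(x)^{-1}W_0(R)\big).
\label{eq:dNp}
\end{align}
Since $|H|\le C\rho^{-4}$ and $\rho\le\jb\cdot$, we have $B(R)\le C\log R$ by
\eqref{eq:int}. As $w=\Gp\ast f-\Pp N$, Lemma \ref{lem:linear} and \eqref{eq:Np}
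give
\[
W_j(3R)\le CR^{-3-j}+CR^{-1}W_j(R)
\]
for $j=0$. Hence $W_0(R)\le CR^{-3}$ by Lemma \ref{lem:iter}. With this bound,
\eqref{eq:dNp} gives the same inequality for $j=1$, and so $W_1(R)\le CR^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The remainders and their gradients are bounded for $|x|\ge4$, so we may assume
that $|x|$ is large. We insert Theorem \ref{thm:decay} into
\eqref{eq:N}--\eqref{eq:dNp}. By \eqref{eq:int} and \eqref{eq:tail} we now have
$A(R)\le C\log R$ and $\varepsilon(R)\le CR^{-1}$. Moreover, $B(R)\le C$ because
$|H|\le C\jb\cdot^{-4}$. Choosing $R=\rho(x)/3$ in \eqref{eq:N} and $R=\jb x/3$
in \eqref{eq:Np} and \eqref{eq:dNp}, we find
\[
|\nabla^jN|\le C\rho^{-3-j}\log\rho,\qquad
|\Pp N|\le C\jb\cdot^{-4},\qquad
|\nabla\Pp N|\le C\jb\cdot^{-4}\rho^{-1}.
\]
Lemma \ref{lem:linear}, averaged in time in the case $K=\Ga$, states that
\begin{equation}\label{eq:RN}
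|\nabla^j(\Rem_0+\Ps N)|\le C\rho^{-3-j},\qquad
|\nabla^j(\Rem_\perp+\Pp N)|\le C\jb\cdot^{-4-j}.
\end{equation}
In view of \eqref{eq:equiv} and $\rho\le\jb\cdot$, this proves
\eqref{est:R0}--\eqref{est:dRp}. The last assertion follows from
$\Rem=\Rem_0+w$ and $|\nabla^jw|\le C\rho^{-3-j}$.
\end{proof}

It remains to show that the logarithm in \eqref{est:dR0} is present upstream.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $X$ be the Banach space of solenoidal $v\in\LL{7/2}(\R^3)^3$ with
$\nabla v\in\LL2$, so that $X\subset\Ds(\R^3)$. The map
$(v,z)\mapsto v\cdot\nabla z$ is bounded from $X\times X$ to $\LL{14/11}$.
Convolution with $\Gs$ is bounded from $\LL{14/11}$ to $X$, by
\eqref{eq:weakYoung} and $\nabla\Gs\in\LL{7/5}$. For every small
$f\in\Cc(\R^3)^3$, the contraction principle thus gives $v\in X$ with
$v=\Gs\ast(f-v\cdot\nabla v)$. This is a weak solution with $\Pp v=0$, and we
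may choose $\int f=\beta\e_1\neq0$.

Now consider any pair $f,u$ as in the statement. Let $x=\tau\e_1$ with $\tau$
large, and let $F\coloneqq\Ps(u\otimes u)$. Then $\Ps N=\nabla\Gs\ast F$ and
$|F|\le C\rho^{-4}$. Polar coordinates give
\begin{equation}\label{eq:sphere}
\int_{|y|=\sigma}\phi(s(y))\dd S=2\pi\sigma\int_0^{2\sigma}\phi,
\qquad\text{and hence}\qquad\int_{|y|=\sigma}|F|\dd S\le\frac C\sigma .
\end{equation}
We divide the integral $\nabla\Gs\ast F(x)$ into three parts. If $|y|\ge\tau/2$
and $y_1\ge0$, then $\rho(y)\ge\tau/2$. This part is $O(\tau^{-3})$ by
\eqref{eq:tail} and $|\nabla\Gs|\le\Ps|\nabla\Ga|$. If $|y|\ge\tau/2$ and
$y_1<0$, then $\rho(x-y)\ge|x-y|\ge|y|$. This part is $O(\tau^{-3})$ by
\eqref{eq:sphere}. On $\ball_{\tau/2}$ we have $\rho(x-y)\ge\tau/2$, so
$|\nabla\Gs(x-y)-\nabla\Gs(x)|\le C|y|\tau^{-4}$. By \eqref{eq:sphere}, replacing
the kernel there with $\nabla\Gs(x)$ costs $O(\tau^{-3})$. Together with
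\eqref{eq:RN}, this shows
\begin{equation}\label{eq:moment}
\e_1\cdot\Rem_0(x)=-\partial_k\Ga_{0,1\ell}(x)\int_{\ball_{\tau/2}}F_{\ell k}
+O(\tau^{-3}).
\end{equation}

To evaluate the integral, we compute from \eqref{eq:G0} that
\begin{equation}\label{eq:column}
\Gs\e_1=E\e_1-\nabla\psi,\qquad
E(y)\coloneqq\frac{\e^{-\lambda s(y)/2}}{4\pi|y|},\qquad
\psi(y)\coloneqq\frac{1-\e^{-\lambda s(y)/2}}{4\pi\lambda|y|}.
\end{equation}
Since $|\nabla s|^2=2s/|y|$, we have $|\nabla\psi|\le C(|y|^{-2}+\rho^{-3})$ on
$\ball^4$. By \eqref{eq:int} and Theorem \ref{thm:main}, both $\nabla\psi$ and
$\Rem$ are square integrable over $\T\times\ball^4$. Hence
$u-\beta E\e_1\in\LL2(G)$. On the other hand, \eqref{eq:sphere} gives
\[
\int_{\ball_{\tau/2}}E^2
=\int_0^{\tau/2}\frac{1-\e^{-2\lambda\sigma}}{8\pi\lambda\sigma}\dd\sigma
=\frac{\log\tau}{8\pi\lambda}+O(1).
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\ball_{\tau/2}}F=\frac{\beta^2\log\tau}{8\pi\lambda}\,\e_1\otimes\e_1
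+O\big(\sqrt{\log\tau}\big).
\]
From \eqref{eq:column} we also obtain
$\Ga_{0,11}(\tau\e_1)=(1-\e^{-\lambda\tau})/(4\pi\lambda\tau^2)$. Thus
$\partial_1\Ga_{0,11}(x)=-1/(2\pi\lambda\tau^3)$ up to an exponentially small
error. As $|\nabla\Gs(x)|\le C\tau^{-3}$, formula \eqref{eq:moment} becomes
\eqref{eq:sharp}.

If $\nabla\Rem_0(\tau\e_1)$ were $o(\tau^{-4}\log\tau)$, integration along the
axis from infinity would give $\Rem_0(\tau\e_1)=o(\tau^{-3}\log\tau)$. This
contradicts \eqref{eq:sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babenko}
K.~I. Babenko.
On stationary solutions of the problem of flow past a body of a viscous
incompressible fluid.
\emph{Math. USSR-Sb.}, 20:1--25, 1973.

\bibitem{BV}
K.~I. Babenko and M.~M. Vasil'ev.
On the asymptotic behavior of a steady flow of viscous fluid at some distance
from an immersed body.
\emph{J. Appl. Math. Mech.}, 37:651--665, 1973.

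\bibitem{Eiter}
T.~Eiter.
On the spatially asymptotic structure of time-periodic solutions to the
Navier--Stokes equations.
\emph{Proc. Amer. Math. Soc.}, 149:3439--3451, 2021.
Statements and numbering are quoted from arXiv:2005.13268.

\bibitem{EiterReg}
T.~Eiter.
On the regularity of weak solutions to time-periodic Navier--Stokes equations in
exterior domains.
\emph{Mathematics}, 11(1):141, 2023.

\bibitem{EK}
T.~Eiter and M.~Kyed.
Estimates of time-periodic fundamental solutions to the linearized
Navier--Stokes equations.
\emph{J. Math. Fluid Mech.}, 20:517--529, 2018. arXiv:1610.09249.

\bibitem{ES}
T.~Eiter and A.~L. Silvestre.
Representation formulas and far-field behavior of time-periodic incompressible
viscous flow around a translating rigid body.
arXiv:2402.12213, 2024.

\bibitem{FarwigH}
R.~Farwig.
\emph{Das station\"are Au\ss enraumproblem der Navier--Stokes-Gleichungen bei
nichtverschwindender Anstr\"omgeschwindigkeit in anisotrop gewichteten
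Sobolevr\"aumen}.
Habilitationsschrift, Universit\"at Bonn, 1990.

\bibitem{Farwig}
R.~Farwig.
The stationary exterior 3D-problem of Oseen and Navier--Stokes equations in
anisotropically weighted Sobolev spaces.
\emph{Math. Z.}, 211:409--447, 1992.

\bibitem{Finn}
R.~Finn.
On the exterior stationary problem for the Navier--Stokes equations, and
associated perturbation problems.
\emph{Arch. Rational Mech. Anal.}, 19:363--406, 1965.

\bibitem{Galdi}
G.~P. Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations. Steady-State Problems}.
Springer, 2nd edition, 2011.

\bibitem{GK}
G.~P. Galdi and M.~Kyed.
Time-periodic solutions to the Navier--Stokes equations in the three-dimensional
whole-space with a non-zero drift term: Asymptotic profile at spatial infinity.
\emph{Contemp. Math.}, 710:121--144, 2018. arXiv:1610.00677.

\bibitem{GS}
G.~P. Galdi and H.~Sohr.
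Existence and uniqueness of time-periodic physically reasonable Navier--Stokes
flow past a body.
\emph{Arch. Ration. Mech. Anal.}, 172:363--406, 2004.

\bibitem{KNP}
S.~Kra\v cmar, A.~Novotn\'y and M.~Pokorn\'y.
Estimates of Oseen kernels in weighted $L^p$ spaces.
\emph{J. Math. Soc. Japan}, 53:59--111, 2001.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
\emph{Analysis}.
American Mathematical Society, 2nd edition, 2001.

\bibitem{Sazonov}
L.~I. Sazonov.
On the asymptotics of the solution to the three-dimensional problem of flow far
from streamlined bodies.
\emph{Izv. Math.}, 59:1051--1075, 1995.

\bibitem{Serrin}
J.~Serrin.
On the interior regularity of weak solutions of the Navier--Stokes equations.
\emph{Arch. Rational Mech. Anal.}, 9:187--195, 1962.

\end{thebibliography}
\end{document}
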